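\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Ip}{\mathsf{Ip}}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\spt}{{\rm spt}}
\newcommand{\ee}{{\rm e}}
\newcommand{\sfd}{{\mathsf d}}
\newcommand{\mm}{{\mathsf m}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A short proof of measure rigidity under measure contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti and Mondino proved that, on an essentially non-branching space, a measure with the qualitative measure contraction property ($\MCP$) is absolutely continuous with respect to an $\MCP$ reference measure, provided it is concentrated on the inversion points of the latter. Kell later removed the inversion hypothesis through the theory of optimal maps.

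We give a short proof which needs neither inversion plans nor optimal maps. The two endpoints of a geodesic are chosen independently, one from each measure, and Fubini's Theorem is applied once. The only geometric input is that almost every point is joined to a given point by a single geodesic, and we prove this directly from the definitions. It suffices that one of the two measures be essentially non-branching.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A synthetic lower bound on the Ricci curvature is a condition on a distance and a measure together. One of the weakest is the measure contraction property \cite{Ohta,Sturm}, which limits the mass a set can lose when it slides along geodesics towards a point. In view of the results of Cheeger and Colding on limits of Riemannian manifolds \cite{CC}, it is natural to ask:
\begin{itemize}
\item If two measures on one metric space both have this property, must they have the same null sets?
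\end{itemize}

Cavalletti and Mondino \cite{CM16} studied this question first in $\R^d$, where a mere positivity assumption is enough (see Definition \ref{D:nondeg}).

\begin{theorem}[{\cite[Theorem 1.1]{CM16}}]\label{T:1}
The support of a non-degenerate Radon measure $\mm$ on $\R^d$ is convex. If $V$ is its affine hull and $k=\dim V$, then $\mm\ll\LL^k\llcorner_V$.
\end{theorem}

Their main result, \cite[Theorem 1.3]{CM16}, is the metric counterpart. It gives $\mm\ll\mu$ when both measures are essentially non-branching and satisfy the qualitative $\MCP$, and moreover $\mu$ can be inverted along geodesics through $(\mm+\mu)$-almost every point. The proof disintegrates $\mu$ along rays, and it imports the negligibility of branching points from \cite{Cav}.

The closest later work is that of Kell \cite{Kell}, who dispensed with the inversions. Building on \cite{CH,CM17}, he proves that optimal plans are unique, are induced by maps and have absolutely continuous interpolants. This rules out mutually singular pairs of measures, and the general case follows by showing that the singular part of one measure inherits the hypotheses. For a dimension-free result on Riemannian manifolds see \cite{Han}.

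The aim of this note is to give a direct proof of the following statement.

\begin{theorem}\label{T:2}
Let $(X,\sfd)$ be a proper geodesic space. Let $\mm$ and $\mu$ be Radon measures on $X$ with the same support $\Omega$, both satisfying the qualitative $\MCP$. If $(\Omega,\sfd,\mu)$ is essentially non-branching, then
$$
\mm\ll\mu\qquad\text{and}\qquad\mu\ll\mm .
$$
\end{theorem}

Theorem \ref{T:2} contains \cite[Theorem 1.3]{CM16}; see Corollary \ref{C:CM}. Properness and full support are standing conventions of that paper, and without the second the result is false (Remark \ref{R:support}). In contrast with \cite{CM16} and \cite{Kell}, no non-branching assumption is placed on $\mm$.

The argument is as follows. Suppose that $A$ is compact and $\mu(A)=0<\mm(A)$. For a small $t$, consider the pairs $(x,y)$, with $x\in A$, joined by a geodesic that is in $A$ at time $t$. For fixed $y$, the contraction of $\mm$ towards $y$ shows that such $x$ form a set of positive $\mm$-measure. For fixed $x$, the contraction of $\mu$ towards $x$ shows that such $y$ form a $\mu$-null set. This contradicts Fubini's Theorem.

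The second half of this argument needs $\mu$-almost every $y$ to be joined to $x$ by a single geodesic. In non-branching $\MCP$ spaces this is classical. In essentially non-branching ones it is known as a consequence of the theory of optimal maps \cite{CM17,Kell}. Quoting it would hide most of the work, so we prove it, by showing that the points equidistant from two disjoint compact sets form a null set. Besides textbook facts, the only result we quote is Strassen's measure version of the marriage theorem.

Several ideas come from earlier work. An exchange of integrals is already central in \cite{CM16}, where the variables are one endpoint and the intermediate point. Kell \cite{Kell} observed that an interpolant between the two measures is controlled by both. We use the product coupling in place of his optimal one, much as in the convolution proof that quasi-invariant measures on a locally compact group are equivalent. The approximation of a target by finite sets appears in \cite{FJ,CH,CM17,Kell}, the overlap of sets at small times in \cite{Gigli,CH}, and the gluing of plans to produce branching in \cite{RS,CM17}. Strassen's Theorem replaces the constructions of good interpolants in \cite{Rajala,CM17,Kell}.

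Section \ref{S:setting} fixes the notation, and Section \ref{S:Rd} proves Theorem \ref{T:1}, which is not used afterwards. Section \ref{S:MCP} establishes the uniqueness of geodesics, and Section \ref{S:rigidity} proves Theorem \ref{T:2}. Section \ref{S:appl} recovers the statements of \cite{CM16}.

\section{Setting}\label{S:setting}

Throughout, $(X,\sfd)$ is a proper geodesic space, and measures on $X$ are positive, non-zero and Radon. We write $\Geo$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$ with the uniform topology, and $\ee_t(\gamma):=\gamma_t$. By the Arzel\`a--Ascoli Theorem, the geodesics with endpoints in a given compact set form a compact set. For $A\subset X$ and $o\in X$ put
$$
A^\varepsilon:=\{x:\sfd(x,A)\le\varepsilon\},\qquad
A_{t,o}:=\{\gamma_t:\gamma\in\Geo,\ \gamma_0\in A,\ \gamma_1=o\}.
$$
If $A$ is Borel then $A_{t,o}$ is analytic, hence measurable.

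\begin{definition}\label{D:MCP}
A measure $\mm$ with support $\Omega$ satisfies the \emph{qualitative $\MCP$} if for every closed ball $B$ there is $f:(0,1)\to(0,\infty)$, with $\limsup_{t\to0}f(t)>0$, such that
\begin{equation}\label{E:MCP}
\mm(A_{t,o})\ge f(t)\,\mm(A)
\end{equation}
for all $t\in(0,1)$, all $o\in\Omega\cap B$ and all Borel sets $A\subset\Omega\cap B$.
\end{definition}

This asks less than \cite[Definition 4.1]{CM16}, where $f(t)\to1$, and less than \cite{Kell}, where the upper limit exceeds $1/2$. The behaviour of $f$ near $0$ enters only through the following observation. If $A$ is compact then $\mm(A^\varepsilon\setminus A)\to0$ as $\varepsilon\to0$. So if $\mm(A)>0$ and $D>0$, there is $t\in(0,1)$ with
\begin{equation}\label{E:collar}
\mm(A^{tD}\setminus A)<f(t)\,\mm(A).
\end{equation}

The next lemma allows us to discard everything outside the support.

\begin{lemma}\label{L:support}
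If $\mm$ satisfies the qualitative $\MCP$, then its support $\Omega$ is a proper geodesic space, and \eqref{E:MCP} still holds when only geodesics of $\Omega$ are used.
\end{lemma}

\begin{proof}
For $x,o\in\Omega$ and $\delta>0$, the set $(\bar B_\delta(x)\cap\Omega)_{1/2,o}$ has positive measure, so it meets $\Omega$. Letting $\delta\to0$ and using compactness, we find a midpoint of $x$ and $o$ in $\Omega$. A complete space with midpoints is geodesic.

If $\gamma\in\Geo$ and $\gamma_0,\gamma_t,\gamma_1\in\Omega$, we can replace the two arcs of $\gamma$ between these points by geodesics of $\Omega$. Hence geodesics of $\Omega$ produce all of $A_{t,o}\cap\Omega$.
\end{proof}

\subsection{Essentially non-branching spaces}

A set $\Gamma\subset\Geo$ is \emph{non-branching} if two of its elements coincide whenever they agree on $[0,t]$ for some $t\in(0,1)$. A probability measure $\lambda$ on $\Geo$ is \emph{optimal} if $(\ee_0,\ee_1)_\sharp\lambda$ minimizes $\int\sfd^2\,d\pi$ among the couplings $\pi$ of its two marginals.

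\begin{definition}[\cite{RS}]
The space $(X,\sfd,\mu)$ is \emph{essentially non-branching} if every optimal $\lambda$, whose marginals $(\ee_0)_\sharp\lambda$ and $(\ee_1)_\sharp\lambda$ have finite second moment and are absolutely continuous with respect to $\mu$, is concentrated on a non-branching set.
\end{definition}

\subsection{Couplings supported on a closed set}

For $R\subset Y\times Z$ and $K\subset Y$, let $R[K]:=\{z:(y,z)\in R\text{ for some }y\in K\}$.

\begin{theorem}[Strassen]\label{T:Strassen}
Let $\alpha,\beta$ be finite Borel measures on compact metric spaces $Y,Z$, and let $R\subset Y\times Z$ be closed. If $\alpha(K)\le\beta(R[K])$ for every compact $K\subset Y$, then there is a measure on $R$ whose first marginal is $\alpha$ and whose second marginal is at most $\beta$.
\end{theorem}

For probability measures this is \cite[Theorem 11]{Strassen} with $\varepsilon=0$; the hypothesis is stated there for open sets, to which it passes by inner regularity. For the general case, add to $Y$ an isolated point of mass $\beta(Z)-\alpha(Y)\ge0$, related to every point of $Z$. Normalize, apply that result, and remove the point.

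\section{Non-degenerate measures on $\R^d$}\label{S:Rd}

\begin{definition}\label{D:nondeg}
A measure $\mm$ on $\R^d$ with support $\Omega$ is \emph{non-degenerate} if $\mm(A_{t,o})>0$ whenever $A\subset\Omega$ is compact, $\mm(A)>0$, $o\in\Omega$ and $t\in[0,1)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{T:1}]
As in Lemma \ref{L:support}, the closed set $\Omega$ contains the midpoint of any two of its points. It is therefore convex, and $\LL^k(\Omega)>0$. Let $A\subset\Omega$ be compact with $\LL^k(A)=0$. Since $z\in A_{1/2,o}$ if and only if $o\in2z-A$,
$$
\int_\Omega\mm(A_{1/2,o})\,\LL^k(do)=\int_\Omega\LL^k\big(\Omega\cap(2z-A)\big)\,\mm(dz)=0 .
$$
So $\mm(A_{1/2,o})=0$ for some $o\in\Omega$, and non-degeneracy gives $\mm(A)=0$. Inner regularity concludes the proof.
\end{proof}

\section{Consequences of the qualitative $\MCP$}\label{S:MCP}

In this section $\mu$ has support $X$ and satisfies the qualitative $\MCP$. Given a closed ball $B$, we denote by $f$ the corresponding function and by $D$ twice the radius.

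\subsection{Contraction towards a compact set}

For non-empty compact sets $A,S\subset X$ define the compact sets
\begin{gather*}
G(A,S):=\{\gamma\in\Geo:\gamma_0\in A,\ \gamma_1\in S,\ \sfd(\gamma_0,\gamma_1)=\sfd(\gamma_0,S)\},\\
A_{t,S}:=\ee_t(G(A,S)).
\end{gather*}
By the triangle inequality, every $\gamma\in G(A,S)$ satisfies
\begin{equation}\label{E:linear}
\sfd(\gamma_r,S)=(1-r)\,\sfd(\gamma_0,S),\qquad r\in[0,1].
\end{equation}

\begin{lemma}\label{L:sets}
If $A,S\subset B$ and $t\in(0,1)$, then $\mu(A_{t,S})\ge f(t)\,\mu(A)$.
\end{lemma}

\begin{proof}
Suppose first that $S=\{o_1,\dots,o_n\}$. Partition $X$ into Borel sets $V_i$, putting $x$ in $V_i$ when $i$ is the least index with $\sfd(x,o_i)=\sfd(x,S)$. If $\gamma$ is a geodesic from $x\in V_i$ to $o_i$, then
$$
\sfd(\gamma_t,o_j)\ge\sfd(x,o_j)-\sfd(x,\gamma_t)\ge\sfd(x,o_i)-\sfd(x,\gamma_t)=\sfd(\gamma_t,o_i),
$$
and the second inequality is strict for $j<i$. Thus $\gamma_t\in V_i$. The sets $(A\cap V_i)_{t,o_i}$ are therefore disjoint subsets of $A_{t,S}$, and we sum \eqref{E:MCP} over $i$.

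In general, take finite $1/n$-dense subsets $S_n\subset S$, so that $\sfd(\cdot,S_n)\to\sfd(\cdot,S)$ uniformly. By the Arzel\`a--Ascoli Theorem, a point lying in infinitely many $A_{t,S_n}$ lies in $A_{t,S}$. All these sets are contained in $B^D$, which has finite measure. Hence $\mu(A_{t,S})\ge\limsup_n\mu(A_{t,S_n})\ge f(t)\,\mu(A)$.
\end{proof}

\begin{lemma}\label{L:plans}
If $A,S\subset B$ and $t\in(0,1)$, there is a measure $\nu$ on $G(A,S)$ with
$$
(\ee_0)_\sharp\nu=\mu\llcorner_A,\qquad(\ee_t)_\sharp\nu\le f(t)^{-1}\mu .
$$
\end{lemma}

\begin{proof}
Let $R:=(\ee_0,\ee_t)(G(A,S))\subset A\times A_{t,S}$. For compact $K\subset A$ we have $R[K]=K_{t,S}$. By Lemma \ref{L:sets}, Theorem \ref{T:Strassen} applies with $\alpha=\mu\llcorner_A$ and $\beta=f(t)^{-1}\mu\llcorner_{A_{t,S}}$. Push the resulting measure forward by a Borel right inverse of $(\ee_0,\ee_t):G(A,S)\to R$. Every continuous surjection between compact metric spaces has such an inverse.
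\end{proof}

\subsection{Equidistant sets and uniqueness of geodesics}

The next proof is the only place where essential non-branching is used.

\begin{proposition}\label{P:equidistant}
Let $(X,\sfd,\mu)$ be essentially non-branching, and let $S_1,S_2$ be disjoint non-empty compact sets. Then
$$
\mu\big(\{x:\sfd(x,S_1)=\sfd(x,S_2)\}\big)=0 .
$$
\end{proposition}

\begin{proof}
Suppose that this set contains a compact set $E$ with $\mu(E)>0$. Put $S:=S_1\cup S_2$ and $u:=\sfd(\cdot,S)$, and take a closed ball $B\supset E\cup S$. Using \eqref{E:collar}, choose $t,s\in(0,1)$ with
$$
\mu(E^{tD}\setminus E)<f(t)\,\mu(E),\qquad 2(1-s)D<{\rm dist}(S_1,S_2).
$$
We will move $E$ towards $S$ for time $t$, keep the mass that is then in $E$, and send it on towards both $S_1$ and $S_2$.

{\bf Step 1.} Let $\nu$ be given by Lemma \ref{L:plans} for $(E,S,t)$, and $\nu^i$ by the same lemma for $(E,S_i,s)$, $i=1,2$. We have
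$$
\nu(\{\gamma_t\notin E\})\le f(t)^{-1}\mu(E^{tD}\setminus E)<\mu(E)=\nu(\Geo).
$$
So we may restrict $\nu$ to $\{\gamma_t\in E\}$ and normalize, obtaining a probability measure $\bar\nu$ with $(\ee_t)_\sharp\bar\nu\ll\mu\llcorner_E$. Write $\nu^i=\int_E\nu^i_y\,\mu(dy)$, where $\nu^i_y$ is the conditional probability given the initial point $y$. Then
$$
\Pi:=\int\delta_\gamma\otimes\nu^1_{\gamma_t}\otimes\nu^2_{\gamma_t}\ \bar\nu(d\gamma)
$$
is a well-defined probability measure on triples $(\gamma,\eta^1,\eta^2)$ with $\eta^1_0=\eta^2_0=\gamma_t\in E$. Its marginals are absolutely continuous with respect to $\nu,\nu^1,\nu^2$. Hence the laws of $\gamma_0$, $\eta^1_s$ and $\eta^2_s$ under $\Pi$ are absolutely continuous with respect to $\mu$.

{\bf Step 2.} For $\Pi$-a.e.\ triple, $\eta^i$ has length $\sfd(\gamma_t,S_i)=u(\gamma_t)=(1-t)u(\gamma_0)$, by \eqref{E:linear} and because $\gamma_t\in E$. Let $\zeta^i$ follow $\gamma$ on $[0,t]$ and then the whole of $\eta^i$, affinely reparametrized, on $[t,1]$. This curve has constant speed $u(\gamma_0)$ and joins $\gamma_0$ to $S$. Therefore $\zeta^i\in G(E,S)$.

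Set $\tau:=t+(1-t)s$ and $\xi^i_r:=\zeta^i_{\tau r}$ for $r\in[0,1]$. The geodesics $\xi^1,\xi^2$ agree on $[0,t/\tau]$. Their endpoints $\xi^i_1=\eta^i_s$ lie within distance $(1-s)D$ of $S_i$, so they are different. Let $\lambda$ be the average of the laws of $\xi^1$ and $\xi^2$ under $\Pi$. A set of full $\lambda$-measure contains both $\xi^1$ and $\xi^2$ for $\Pi$-a.e.\ triple. Thus $\lambda$ is not concentrated on any non-branching set.

{\bf Step 3.} The measures $\mu_j:=(\ee_j)_\sharp\lambda$, $j=0,1$, have compact support, and by Step 1 they are absolutely continuous with respect to $\mu$. By \eqref{E:linear}, $\lambda$-a.e.\ $\xi$ satisfies
$$
\sfd(\xi_0,\xi_1)=\tau\,u(\xi_0),\qquad u(\xi_1)=(1-\tau)\,u(\xi_0).
$$
Since $u$ is $1$-Lipschitz, every coupling $\pi$ of $\mu_0$ and $\mu_1$ has
$$
\|\sfd\|_{L^2(\pi)}\ge\|u\|_{L^2(\mu_0)}-\|u\|_{L^2(\mu_1)}=\tau\|u\|_{L^2(\mu_0)}=\|\sfd(\xi_0,\xi_1)\|_{L^2(\lambda)} .
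$$
So $\lambda$ is optimal, and Step 2 contradicts essential non-branching.
\end{proof}

\begin{corollary}\label{C:unique}
Let $(X,\sfd,\mu)$ be essentially non-branching and let $o\in X$. Then $\mu$-a.e.\ point is joined to $o$ by exactly one geodesic.
\end{corollary}

\begin{proof}
Fix a countable family of closed balls whose interiors form a base of the topology. Suppose that $\gamma^1\ne\gamma^2$ are geodesics from $y$ to $o$. They differ on an open set of times, hence at a time $t\in(0,1)$ for which $r:=(1-t)\sfd(y,o)$ is rational. Both $\gamma^1_t$ and $\gamma^2_t$ are nearest points to $y$ in $\bar B_r(o)$. Choose disjoint balls $C_i\ni\gamma^i_t$ from the family. Then $y$ is equidistant from $C_1\cap\bar B_r(o)$ and $C_2\cap\bar B_r(o)$. There are countably many triples $(r,C_1,C_2)$, and each accounts for a null set of points $y$ by Proposition \ref{P:equidistant}.
\end{proof}

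\section{Rigidity of the measure}\label{S:rigidity}

\begin{proof}[Proof of Theorem \ref{T:2}]
By Lemma \ref{L:support} we may assume $X=\Omega$. If $\mm\not\ll\mu$, there is a compact set $A$ with $\mu(A)=0<\mm(A)$. Take a closed ball $B\supset A$ of radius $D/2>0$, and note that $\mu(B)>0$. Let $f$ and $g$ be the functions of Definition \ref{D:MCP} on $B$ for $\mm$ and for $\mu$. Choose $t$ as in \eqref{E:collar}, and consider the compact set
$$
W:=\{(\gamma_0,\gamma_1):\gamma\in\Geo,\ \gamma_0\in A,\ \gamma_t\in A,\ \gamma_1\in B\}\subset A\times B .
$$

{\bf Step 1.} Fix $y\in B$ and let $N:=\{x\in A:(x,y)\notin W\}$. Then $N_{t,y}\subset A^{tD}\setminus A$, so
$$
f(t)\,\mm(N)\le\mm(A^{tD}\setminus A)<f(t)\,\mm(A).
$$
Hence $\mm(\{x:(x,y)\in W\})>0$ for every $y\in B$, and $(\mm\otimes\mu)(W)>0$.

{\bf Step 2.} Fix $x\in A$. By Corollary \ref{C:unique}, the set $\{y:(x,y)\in W\}$ has a Borel subset $F$ of the same $\mu$-measure, each point of which is joined to $x$ by a single geodesic. Then $F_{1-t,x}\subset A$, so
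$$
g(1-t)\,\mu(F)\le\mu(A)=0 .
$$
Hence $\mu(\{y:(x,y)\in W\})=0$ for every $x\in A$, and $(\mm\otimes\mu)(W)=0$. This contradicts Step 1, and proves $\mm\ll\mu$.

{\bf Step 3.} Every measure that is absolutely continuous with respect to $\mm$ is now absolutely continuous with respect to $\mu$. So $(X,\sfd,\mm)$ is essentially non-branching too, and exchanging the two measures gives $\mu\ll\mm$.
\end{proof}

\section{Applications}\label{S:appl}

In the terminology of \cite{CM16}, an \emph{inversion plan} for $\mu$ at $z$ is a measure on $\{(x,y):\sfd(x,y)=\sfd(x,z)+\sfd(z,y)\}$ with first marginal $\mu$ and second marginal absolutely continuous with respect to $\mu$. The points admitting one form the set $\Ip(\mu)$, and $\mu$ is a \emph{reference measure} if it is concentrated on $\Ip(\mu)$.

\begin{corollary}[{\cite[Theorem 1.3]{CM16}}]\label{C:CM}
Suppose that $(X,\sfd,\mm)$ is essentially non-branching and satisfies the qualitative $\MCP$, and put $\Omega:=\spt(\mm)$. Let $\mu$ be a reference measure of full support on $(\Omega,\sfd)$, such that $(\Omega,\sfd,\mu)$ has the same two properties. If $\mm(\Omega\setminus\Ip(\mu))=0$, then $\mm\ll\mu$. If in addition $\mm$ is a reference measure and $\mu(\Omega\setminus\Ip(\mm))=0$, then $\mm$ and $\mu$ are equivalent.
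\end{corollary}

\begin{proof}
Geodesics of $\Omega$ are geodesics of $X$, so $\mu$ satisfies the qualitative $\MCP$ in $X$. Theorem \ref{T:2} gives both conclusions, with no use of the hypotheses on inversion plans.
\end{proof}

The variants \cite[Theorems 5.5 and 5.6]{CM16}, in which $\Ip(\mu)$ is $\mu$-connected or open, follow in the same way. So does \cite[Theorem 1.4]{CM16}, because ${\sf RCD}^*(K,N)$ spaces are essentially non-branching and satisfy the $\MCP$.

\begin{remark}\label{R:support}
In \cite{CM16} a space is identified with the support of its measure (see the paragraph after Proposition 4.5 there), and the proof contracts $\mu$ towards points chosen according to $\mm$. We have written this convention explicitly in Corollary \ref{C:CM}. It is automatic if \eqref{E:MCP} is required of $\mu$ for all $o\in\Omega$, as one sees by letting $t\to1$.

It cannot be omitted. On the round sphere $S^2$, which is non-branching, let $\mm$ be area and let $\mu$ be length on the equator. Then $\mu$ satisfies \eqref{E:MCP} with $f(t)=1-t$ for every $o$ on the equator. The image of $\mu$ under $x\mapsto(x,-x)$ is an inversion plan at every point of $S^2$. Yet $\mm$ and $\mu$ are mutually singular.
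\end{remark}

\end{document}
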